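\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title[The Graceful Tree Conjecture for large trees with few leaves]
{The Graceful Tree Conjecture\\ for large trees with few leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Graceful Tree Conjecture, open since 1967, asserts that the vertices of any tree with $N$ edges
can be labeled $0,1,\ldots,N$ so that the edges have lengths $1,2,\ldots,N$.
It has been known since 1982 for trees with at most four leaves.
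We prove that, for every $k$, it holds for all but finitely many trees with at most $k$ leaves.
Equivalently, every tree has at most finitely many subdivisions that are not graceful.
In particular, for every $k$, all sufficiently large spiders with $k$ legs are graceful.
The proof is constructive. It adapts two devices from the study of the Buratti-Horak-Rosa conjecture:
the concatenation of graceful permutations, and insertions that can be repeated.
\end{abstract}

\maketitle

\section{Introduction}

All our graphs are finite and simple. When the vertices of a graph are labeled by distinct integers,
we identify each vertex with its label and call $|x-y|$ the \emph{length} of the edge $[x,y]$.
A labeling of a graph with $n$ edges is \emph{graceful} if its labels belong to $\{0,1,\ldots,n\}$
and its edge-lengths are $1,2,\ldots,n$. Replacing every label $x$ by $n-x$ gives the
\emph{complement}, which is again graceful.
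To \emph{insert} $m$ vertices into an edge means to replace it by a path with $m$ inner vertices,
and a \emph{subdivision} of a graph is the result of any number of insertions.

The following conjecture goes back to Rosa's paper \cite{Rosa} of 1967.

\begin{conj}[G. Ringel, A. Kotzig and A. Rosa]\label{GTC}
Every tree has a graceful labeling.
\end{conj}

It is true for paths and caterpillars \cite{Rosa} and for trees of diameter five \cite{HH},
and it has been verified by computer for trees with at most $35$ vertices \cite{Fang}.
Many other families are listed in \cite{Gallian}, and approximate versions are proved in
\cite{AAGH,LPW}. Two classical results are the closest to ours.
Huang, Kotzig and Rosa \cite{HKR} proved the conjecture for trees with at most four leaves.
Kotzig \cite{Kotzig} proved that any given tree becomes graceful when \emph{one} of its edges
is replaced by a sufficiently long path. This does not cover trees with several long paths
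of comparable lengths.

The difficulty is already present for \emph{spiders}, the trees with at most one vertex of degree
greater than two. Their \emph{legs} are the paths joining that vertex to the leaves.

\begin{conj}\label{spiders}
Every spider has a graceful labeling.
\end{conj}

Spiders whose legs differ in length by at most one are handled in \cite{BLW}, and spiders with at most
five legs in \cite{PIW}. Recently, Shan and Zhong \cite{SZ} have dealt with spiders whose leg-lengths
increase rapidly, while the families in \cite{DN,Niu} have further legs of length one.
As far as we know, no earlier result covers all large trees with five leaves, or all large spiders
with six legs.

Conjecture \ref{GTC} is tied to other problems. A graceful labeling of a tree with $n$ edges yields a cyclic
decomposition of $K_{2n+1}$ into copies of that tree \cite{Rosa}.
Such decompositions are now known to exist for all large $n$ \cite{MPS}, but they need not come from graceful labelings.
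Graceful labelings of paths, or \emph{graceful permutations}, are also a tool for the
Buratti-Horak-Rosa conjecture on the edge-lengths of Hamiltonian paths \cite{HR}.
In their work on that conjecture, Ollis, Pasotti, Pellegrini and Schmitt \cite{OPPS} concatenate translates
of graceful permutations, choosing the endpoints so as to control the lengths at the joins.
They also insert new vertices into edges of a special type, in such a way that edges of that type
are available again afterwards.

Our purpose is to carry these two ideas over from paths to trees. In Section \ref{sec:methods} we set up a concatenation
and an insertion suited to graceful labelings. We apply the former in Section \ref{sec:one} and the latter in
Section \ref{sec:several}, and in Section \ref{sec:main} we combine them to prove the following.

\begin{thm}\label{main}
For every $k\geq 2$ there is an integer $N(k)$ such that every tree with at most $k$ leaves
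and at least $N(k)$ edges is graceful.
\end{thm}

There is no condition on the shape of the tree, or on the lengths of its individual paths.
Since insertions do not change the number of leaves, we get at once:

\begin{cor}\label{cor:sub}
Every tree has at most finitely many subdivisions that are not graceful.
In particular, for every $k$, all but finitely many spiders with $k$ legs are graceful.
\end{cor}

The insertion applies to arbitrary graphs. Its simplest form is the following.

\begin{thm}\label{triple}
Let $G$ be a graceful graph with $n$ edges. The graph obtained by inserting $2n+3$ vertices into
any one edge of $G$ is graceful.
\end{thm}

Theorem \ref{main} does not prove Conjecture \ref{GTC} or Conjecture \ref{spiders} in full.
For each number of leaves it reduces them to finitely many trees, too many to check by computer;
see Remark \ref{bound}. All the proofs below are self-contained.

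\section{Two methods to work with graceful labelings}\label{sec:methods}

\subsection{Concatenating layouts}

We use Rosa's $\alpha$-labelings \cite{Rosa} in an additive form, and we allow some lengths to be temporarily missing.

\begin{defi}
Let $F$ be a forest with a bipartition into nonempty classes $X$ and $Y$.
A \emph{layout} of $F$ is a map $\pi:V(F)\to\Z$ that sends $X$ bijectively onto an interval of integers $[x,x']$,
sends $Y$ bijectively onto an interval $[y,y']$, and gives distinct \emph{weights} $\pi(u)+\pi(v)$ to the edges $[u,v]$.
We write $X_i$ and $Y_i$ for the vertices of $X$ and of $Y$ that are sent to $i$.
The \emph{left depth} of $X_i$ is $i-x$ and its \emph{right depth} is $x'-i$; the depths of $Y_i$ are $i-y$ and $y'-i$.
A \emph{gap} is an integer of $[x+y,x'+y']$ which is not a weight.
\end{defi}

The interval $[x+y,x'+y']$ has $|V(F)|-1$ elements, so a layout of a tree has no gaps.
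We are free to interchange $X$ and $Y$, to translate either class, and to \emph{reverse} a layout,
that is, to replace $\pi$ by $-\pi$. Reversing exchanges left and right depths.

\begin{rem}\label{alpha}
Take a layout of a tree with $n$ edges, with $x=y=0$, and label $X_i$ by $i$ and $Y_i$ by $n-i$.
An edge of weight $h$ gets length $n-h$, so the labeling is graceful.
A vertex of left depth $\rho$ gets the label $\rho$ or $n-\rho$.
\end{rem}

The next lemma is part of a result of Kotzig \cite{Kotzig}; see also \cite{Cattell}.
We include a proof, since it is short.

\begin{lem}\label{path}
Let $0\leq\rho<p$. The path with $2p$ vertices has a layout in which both classes are sent onto $[0,p-1]$
and the endpoints are $X_\rho$ and $Y_{p-1-\rho}$.
\end{lem}

\begin{proof}
We use induction on $p$. Interchanging $X$ and $Y$ replaces $\rho$ by $p-1-\rho$, so we may suppose $p\geq 2\rho+1$.
If $p=2\rho+1$, take
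$$[X_\rho,Y_{\rho-1},X_{\rho-1},\ldots,Y_0,X_0,\;Y_{2\rho},X_{2\rho},Y_{2\rho-1},\ldots,X_{\rho+1},Y_\rho],$$
which is $[X_0,Y_0]$ when $\rho=0$. Its weights are $2\rho-1,\ldots,1,0$, then $2\rho$, and then $4\rho,4\rho-1,\ldots,2\rho+1$.

Suppose $p\geq 2\rho+2$. By induction there is a path on the positions $[0,\rho]$ from $X_\rho$ to $Y_0$,
with weights $0,\ldots,2\rho$. By induction and translation there is a path on the positions $[\rho+1,p-1]$ from
$X_{2\rho+1}$ to $Y_{p-1-\rho}$, with weights $2\rho+2,\ldots,2p-2$.
Join them by the edge $[Y_0,X_{2\rho+1}]$, of weight $2\rho+1$.
\end{proof}

As in \cite[Section 6]{OPPS}, the freedom in the choice of $\rho$ lets us prescribe the edge at a join.
Statements close to Lemmas \ref{extend} and \ref{glue} appear in \cite{HKR,SZ}.

\begin{lem}\label{extend}
Let $u$ be a vertex of right depth $\rho$ in a layout of $F$, and let $p>\rho$.
Attach to $u$ a pendant path with $2p$ new vertices. Then the layout extends to the new forest,
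by adding $p$ positions at the right of each class, and its gaps do not change.
The new leaf is in the class of $u$ and has right depth $\rho$.
The same holds with ``left'' in place of ``right''.
\end{lem}

\begin{proof}
We may suppose $u=X_{x'-\rho}$. By Lemma \ref{path}, the new positions carry a path from $Y_{y'+1+\rho}$ to $X_{x'+p-\rho}$
with weights $x'+y'+2,\ldots,x'+y'+2p$. The edge $[u,Y_{y'+1+\rho}]$ has weight $x'+y'+1$.
The last assertion follows by reversing.
\end{proof}

\begin{lem}\label{join}
Let $h$ be a gap in a layout of a forest $F$ with $m$ vertices, and let $u\in X$ and $w\in Y$ lie in different components.
We can join $u$ and $w$ by a path with an even number, at most $10m$, of new inner vertices, so that the new forest
has a layout whose gaps are the old ones except $h$.
\end{lem}

\begin{proof}
Suppose $x=y=0$, $u=X_i$ and $w=Y_j$. Then $h$ and $i+j$ lie in $[0,m-2]$.
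Put $p=2m$ and $q=p+h-i-j$, so that $m<q\leq 3m$.
By Lemma \ref{extend}, attach to $u$ a path with $2p$ vertices on the left, ending at $X_{i-p}$,
and attach to $w$ a path with $2q$ vertices on the right, ending at $Y_{j+q}$.
The edge $[X_{i-p},Y_{j+q}]$ has weight $h$.
\end{proof}

\begin{ex}
The forest with edges $[X_0,Y_0]$ and $[X_1,Y_1]$ has the gap $1$.
To join $X_0$ and $Y_1$ it is enough here to take $p=q=1$. We obtain
$$[Y_0,X_0,Y_{-1},X_{-1},Y_2,X_2,Y_1,X_1],$$
whose weights are $0,-1,-2,1,4,3,2$.
\end{ex}

\begin{lem}\label{glue}
Let $A$ be a tree with a layout in which the vertex $u$ has right depth $\rho$.
Let $B$ be a gracefully labeled tree with $n$ edges, in which the vertex $w$ has label $\rho$ or $n-\rho$.
Then the tree obtained by joining $A$ and $B$ with the edge $[u,w]$ is graceful.
\end{lem}

\begin{proof}
We may suppose that $w$ has label $\rho$, that the classes of $A$ occupy $[0,p-1]$ and $[0,q-1]$, and that $u=Y_{q-1-\rho}$.
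Put $N=n+p+q$. Label $X_i$ by $i$ and $Y_i$ by $N-i$, and add $p$ to the labels of $B$.
The edges of $B$ have lengths $1,\ldots,n$ and those of $A$ have lengths $n+2,\ldots,N$.
The new edge has length $N-(q-1-\rho)-(\rho+p)=n+1$.
\end{proof}

\subsection{Inserting a cycle into the edges of a graceful graph}

Let $G$ be a gracefully labeled graph with $n$ edges. We define the \emph{skew} of an edge $[u,v]$ to be $u+v-n$.
An edge of length $d$ and skew $\iota$ satisfies $|\iota|\leq n-d$.

We multiply the labels by a constant and fill the room so created, a step familiar from the product
constructions in \cite{BF,StZ}. Precisely, replace every label $x$ of $G$ by $3x+2$, and add the cycle
$Z=(z_0,z_1,\ldots,z_{2n+2})$, where
$$z_{2i}=3i\quad(0\leq i\leq n+1)\qquad\textrm{and}\qquad z_{2i+1}=3n+1-3i\quad(0\leq i\leq n).$$
The vertices of $Z$ are all the integers of $[0,3n+3]$ that are congruent to $0$ or $1$ modulo $3$.
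For $1\leq t\leq 2n+2$ the edge $[z_{t-1},z_t]$ has length $|3n+4-3t|$.
These lengths are the integers of $[1,3n+2]$ not divisible by $3$, each occurring once.
The closing edge $[z_{2n+2},z_0]$ has length $3n+3$, and the edges of $G$ now have lengths $3,6,\ldots,3n$.
So we have a graceful labeling of the disjoint union of $G$ and $Z$.
Note that two vertices of $Z$ with sum $3n+1$ are of the form $z_{2i},z_{2i+1}$,
and two vertices with sum $3n+4$ are of the form $z_{2i-1},z_{2i}$.

Suppose that three edges $[U,V]$, $[a,b]$ and $[a',b']$ satisfy
\begin{equation}\label{switch}
a+U=a'+V=b+b'.
\end{equation}
Then $[a,a']$, $[U,b']$ and $[V,b]$ have the same three lengths, in this order.
We call the replacement of the first three edges by the last three a \emph{switch}.

\begin{lem}\label{two}
Let $[u,v]$, with $u<v$, be an edge of $G$ of length $d$ and skew $\iota$. Put $U=3u+2$ and $V=3v+2$.
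\begin{itemize}
\item[(1)] There are two disjoint edges $[a,b]$ and $[a',b']$ of the path $[z_0,\ldots,z_{2n+2}]$ which satisfy \eqref{switch},
and such that $a$ precedes $b$ if and only if $a'$ precedes $b'$.
\item[(2)] If $\iota\equiv 2\pmod 3$ and $\mu=n+(2-\iota)/3$, then \eqref{switch} is satisfied by
$$a=z_{\mu+d},\quad b=z_{\mu+d-1},\quad a'=z_{\mu-d},\quad b'=z_{\mu-d+1}.$$
\end{itemize}
In both cases, the indices of the ends of one of the two edges of $Z$ are within $|\iota|+3$ of $n-d$,
and those of the other are within $|\iota|+3$ of $n+d$.
\end{lem}

\begin{proof}
(1) Choose $\kappa\in\{0,1\}$ so that $a=2n+v-2u+2\kappa$ is not congruent to $2$ modulo $3$. Put
$$a'=a-3d=2n+u-2v+2\kappa,\qquad b=3n+1+3\kappa-a,\qquad b'=3n+1+3\kappa-a'.$$
The three sums in \eqref{switch} equal $2n+u+v+2+2\kappa$.
As $2\kappa\leq a'<a\leq 3n+2\kappa$, the four numbers lie in $[0,3n+3]$, and none is congruent to $2$ modulo $3$.
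So they are vertices of $Z$. Since $a+b=a'+b'=3n+1+3\kappa$ and $a\equiv a'\pmod 3$,
the pairs $[a,b]$ and $[a',b']$ are disjoint edges of the path, traversed in the same direction.

From $2u=n+\iota-d$ and $2v=n+\iota+d$ we see that $a$ and $a'$ are the numbers $(3n-\iota\pm 3d)/2+2\kappa$.
A vertex $w$ of $Z$ has index $2w/3$ or $(6n+5-2w)/3$, according to its residue.
Hence the indices of $a$ and $a'$ are within $(|\iota|+5)/3$ of $n+d$ and $n-d$, in some order.

(2) We have $0\leq\mu-d<\mu+d\leq 2n+2$, because $|\iota|\leq n-d$. Moreover,
$$\mu+d=2\left(n-u+\frac{\iota+1}{3}\right)$$
is even. Thus $a=3(n-u)+\iota+1$ and $a'=a-3d$, which gives $a+U=a'+V=3n+\iota+3$.
Also $b=3n+4-a$, $b'=3n+1-a'$ and $a+a'=3\mu$, so that $b+b'=6n+5-3\mu=3n+\iota+3$.
The assertion on the indices follows from $|\mu-n|\leq(|\iota|+2)/3$.
\end{proof}

The two switches have different effects.
In case (1), deleting $[a,b]$ and $[a',b']$ from the cycle leaves a path from $b$ to $a'$ and a path from $a$ to $b'$,
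and the edge $[a,a']$ joins these. So the whole cycle is inserted into $[U,V]$: we call this the \emph{total} switch.
In case (2), the $2d-1$ vertices $z_{\mu-d+1},\ldots,z_{\mu+d-1}$ are inserted into $[U,V]$,
and the edge $[a,a']$ closes the other vertices into a shorter cycle: we call this the \emph{partial} switch.

\begin{proof}[Proof of Theorem \ref{triple}]
Add the cycle $Z$, which has $2n+3$ vertices, and perform the total switch at the given edge.
\end{proof}

\begin{ex}
Let $G$ be the star with center $0$ and leaves $1,2,3$. After multiplication the center is $2$, the leaves are $5,8,11$, and
$Z=(0,10,3,7,6,4,9,1,12)$. The edge $[0,2]$ of $G$ has skew $-1$.
The partial switch turns it into $[2,7,6,4,8]$ and leaves the cycle $(0,10,3,9,1,12)$.
The total switch at the edge $[0,3]$ of $G$ then gives the graceful spider with legs
$$[2,5],\qquad[2,7,6,4,8],\qquad[2,10,3,9,0,12,1,11].$$
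\end{ex}

Several switches can be made at once. Skews congruent to $2$ modulo $3$ play the part of the special types
of \cite[Section 2]{OPPS}: they permit the insertion, and the insertion reproduces them.

\begin{prop}\label{round}
Let $G$ be a gracefully labeled graph with $n$ edges, and let $r\geq 0$.
Let $g_0,\ldots,g_r$ be edges of $G$ with lengths $d_0,\ldots,d_r$ and with skews at most $K$ in absolute value.
Suppose that, for $1\leq i\leq r$, the skew of $g_i$ is congruent to $2$ modulo $3$ and $d_{i-1}-d_i>2K+6$.

Insert $2n+3$ vertices into $G$ as follows: $2(d_i-d_{i+1})$ into $g_i$ for $1\leq i<r$,
then $2d_r-1$ into $g_r$ if $r\geq 1$, and the rest into $g_0$.
The resulting graph has a graceful labeling, and a set of new edges, which we call \emph{fresh}, with the following properties.
\begin{itemize}
\item[(1)] The vertex $x$ of $G$ gets the label $3(n-x)+1$. So an edge of $G$ other than $g_0,\ldots,g_r$,
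of length $d$ and skew $\iota$, gets length $3d$ and skew $-3\iota-1$.
\item[(2)] Every fresh edge has skew $-1$ or $2$.
\item[(3)] If $r=0$, all but two of the integers in $[1,3n+2]$ not divisible by $3$ are lengths of fresh edges
in the path replacing $g_0$.
\item[(4)] Put $d_{r+1}=0$. If $1\leq i\leq r$, every integer $\lambda$ not divisible by $3$ such that
$$3(d_{i+1}+K+6)\leq\lambda\leq 3(d_i-K-6)$$
is the length of a fresh edge in the path replacing $g_i$.
\end{itemize}
\end{prop}

\begin{proof}
Add the cycle $Z$. Perform the partial switches at $g_r,g_{r-1},\ldots,g_1$, in this order, and then the total switch at $g_0$.
Finally, take the complement of the labeling.

By Lemma \ref{two}, the switches at $g_r,\ldots,g_i$ affect only vertices $z_t$ with $|t-n|\leq d_i+K+3$.
The two edges of $Z$ needed for $g_{i-1}$ lie outside this range, one on each side.
So they still belong to the current cycle, whose vertices retain their cyclic order, and every switch acts as described above.
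For $1\leq i<r$, the edge $g_i$ receives the $2d_i-1$ vertices of its arc, except for the $2d_{i+1}-1$ that are already gone.
This gives the stated numbers.

Item (1) holds since $3n+3-(3x+2)=3(n-x)+1$.
Declare fresh those edges $[z_{t-1},z_t]$, $1\leq t\leq 2n+2$, that no switch removes.
Their ends have sum $3n+1$ or $3n+4$ before we take the complement, which gives (2), and (3) is clear.
For (4), let $[z_{t-1},z_t]$ have length $\lambda$. Both $|t-n|$ and $|t-1-n|$ are within $4/3$ of $\lambda/3$,
so they lie strictly between $d_{i+1}+K+3$ and $d_i-K-3$.
Hence this edge is never removed, and it is inserted into $g_i$.
\end{proof}

We call one application of Proposition \ref{round} a \emph{round}.

\section{On the trees with one long pendant path}\label{sec:one}

Let $H$ be a tree with a chosen vertex, its \emph{root}. For $v>|V(H)|$, let $H(v)$ be the tree with $v$ vertices obtained by attaching
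a pendant path to the root. We call this path the \emph{tail} and its last vertex the \emph{tip}.
Kotzig \cite{Kotzig} showed that a long enough tail makes any tree graceful.
We need a version in which the tail has length linear in $|V(H)|$ and the position of the tip can be prescribed.

\begin{prop}\label{linear}
Let $H$ be a rooted tree with $m$ vertices and at most $k$ leaves.
There is an integer $v\leq 33^k(m+2)$, of whichever parity we choose, such that $H(v)$ has a layout.
\end{prop}

\begin{proof}
We can build $H$ from its root by attaching at most $k$ pendant paths, one after another.
Start from the root with a tail of one or two edges, laid out as $[X_0,Y_0]$ or $[X_0,Y_0,X_1]$.
We will attach the paths in turn, each time lengthening the tail by an even number of vertices.
So the initial choice determines the parity of $v$.

Suppose that the current tree has a layout on $[0,p-1]$ and $[0,q-1]$, and that we must attach a path with $\ell$ new vertices to $u$.
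We may suppose $u=X_{p-1-j}$, with $j\geq 0$. For the new path take the first $\ell$ terms of
$$[Y_{q+j},X_{p+j},Y_{q+j+1},X_{p+j+1},\ldots].$$
The edge $[u,Y_{q+j}]$ has weight $p+q-1$, and the other new edges have consecutive weights starting from $p+q+2j$.
If $j=0$, this is a layout. If $j>0$, we also add, as a separate component, the path
$$W=[X_p,Y_q,X_{p+1},Y_{q+1},\ldots,X_{p+j-1},Y_{q+j-1}],$$
whose weights are $p+q,\ldots,p+q+2j-2$. We then have a layout of a forest, with the single gap $p+q+2j-1$.
One endpoint of $W$ is in the class not containing the tip, and we join it to the tip by Lemma \ref{join}.
Now $W$ is the last part of the tail, which has gained an even number of vertices.

In either case the new tree has at most $11(p+q+2j+\ell)\leq 33(p+q+\ell)$ vertices.
The numbers $\ell$ add up to $m-1$, and we started with at most three vertices. The bound follows.
\end{proof}

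\begin{cor}\label{tail}
Let $H$ be as in Proposition \ref{linear}, and let $\rho\geq 2\cdot 33^k(m+2)$ and $v\geq 6\rho$ be integers.
Then $H(v)$ has a layout in which the tip has right depth $\rho$.
It also has a graceful labeling in which the tip has label $\rho$.
\end{cor}

\begin{proof}
Take a layout of $H(v_0)$ with $v_0\leq\rho/2$ and $v_0\equiv v\pmod 2$.
Let the tip have left depth $\rho_1$ and right depth $\rho_2$; both are less than $\rho/2$.
Apply Lemma \ref{extend} to the tip, on the left, with $p=\rho-\rho_2>\rho_1$.
The new tip has left depth $\rho_1$ in a class that has gained $p$ positions, so its right depth is $\rho$.
The tree now has $v_1=v_0+2p\leq 3\rho$ vertices.
Apply Lemma \ref{extend} again, on the right, with $p=(v-v_1)/2>\rho$. This gives the layout.
For the labeling, reverse the layout, use Remark \ref{alpha}, and take the complement if necessary.
\end{proof}

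\section{On the graphs with several long paths}\label{sec:several}

Concatenation is of little use for creating many paths of comparable lengths, since each step may multiply the size of the tree.
A round also multiplies the size, but it lets us share the new vertices among several paths.

\begin{prop}\label{share}
Let $s\geq 0$, $0<\eps<1$, and let $R$ be an integer with $3^{R-2s-1}\geq 9/\eps$.
The following holds for all $n$ sufficiently large in terms of $s$, $\eps$ and $R$.

Let $G$ be a gracefully labeled graph with $n$ edges, let $e_0,\ldots,e_s$ be distinct edges of $G$, and put
$$M=3^Rn+\tfrac32(3^R-1).$$
Let $m_0,\ldots,m_s$ be integers, each at least $\eps M$, with sum $M-n$.
Then the graph obtained by inserting $m_j$ vertices into $e_j$, for every $j$, has a graceful labeling.
Moreover, if a vertex of $G$ had label $\rho$, then its new label is $\rho'$ or $M-\rho'$, where $\rho\leq\rho'<3^R(\rho+1)$.
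\end{prop}

\begin{proof}
We perform $R$ rounds. Each takes a graph with $\nu$ edges to one with $3\nu+3$ edges, so we finish with $M$ edges.
By Proposition \ref{round}(1), a round takes the labels $\rho$ and $\nu-\rho$ to $(3\nu+3)-(3\rho+2)$ and $3\rho+1$.
This gives the last assertion.

At each stage, let $P_j$ be the path that currently replaces $e_j$.
In every round the edges $g_i$ will be taken from these paths, and there will be at most $2s+1$ of them.
Call an edge \emph{regular} if it was fresh in some earlier round and has not been chosen as a $g_i$ since then.
We write $O(1)$ for any quantity bounded in absolute value in terms of $s$ and $R$.
By Proposition \ref{round}(1) and (2), the skew of a regular edge is $O(1)$ and is congruent to $2$ modulo $3$.

\smallskip
\emph{The first $2s+1$ rounds.} In these rounds we take $r=0$, and we say that a round is devoted to $P_j$
if $g_0$ is an edge of $P_j$. Such a round inserts an odd number of vertices into $P_j$.
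For $1\leq j\leq s$, devote one round to $P_j$ if $m_j$ is odd, and two rounds if $m_j$ is even.
Devote the other rounds, of which there is at least one, to $P_0$.

Proposition \ref{round}(3) applies to the round, or rounds, devoted to $P_j$. Every later round triples the lengths
and destroys at most $2s+1$ regular edges. Therefore, from now on:
\begin{equation}\label{present}
\begin{array}{c}
\textrm{if the graph has $\nu$ edges, then for every $j$ and every real $\lambda\in[0,\nu]$}\\
\textrm{the path $P_j$ contains a regular edge of length $\lambda+O(1)$.}
\end{array}
\end{equation}

Let $n'$ be the number of edges after these rounds. There remain $R-2s-1\geq 2$ rounds, and $n'\leq M/3^{R-2s-1}\leq\eps M/9$.
Let $m_j'$ be the number of vertices that $P_j$ has still to receive.
Then $m'_j\geq\eps M/2$, the sum of the $m'_j$ is $M-n'$, and $m'_j$ is even for $j\geq 1$. Put
$$\theta_j=\frac{m'_j}{M-n'},\qquad\gamma=\frac{\theta_0}{s+1},\qquad\eta=\frac{\eps}{4s+4},$$
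and, for $1\leq j\leq s$,
$$x_j=1-j\gamma-(\theta_1+\cdots+\theta_{j-1}),\qquad y_j=x_j-\theta_j.$$
In the sequence $1>x_1>y_1>x_2>\cdots>x_s>y_s>0$, consecutive terms differ by $\gamma$ or by some $\theta_j$,
and hence by at least $2\eta$.

\smallskip
\emph{The remaining rounds, except the last.} Let $\nu\geq n$ be the current number of edges and take $r=2s$.
By \eqref{present} we can choose regular edges as follows, where $1\leq j\leq s$:
$$\begin{array}{lll}
g_0 & \textrm{in } P_0, & \textrm{of length } \nu+O(1),\\
g_{2j-1} & \textrm{in } P_j, & \textrm{of length } (x_j+\eta)\nu+O(1),\\
g_{2j} & \textrm{in } P_0, & \textrm{of length } (y_j+\eta)\nu+O(1).
\end{array}$$
Consecutive lengths differ by at least $\eta\nu-O(1)$, so Proposition \ref{round} applies when $n$ is large.
For $j\geq 1$, the path $P_j$ receives an even number of vertices, namely
$2(d_{2j-1}-d_{2j})=\theta_j(2\nu+3)+O(1)$.

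\smallskip
\emph{The last round.} Again let $\nu$ be the current number of edges.
The numbers of vertices added in the last $R-2s-1$ rounds have sum $M-n'$.
So, for $j\geq 1$, the path $P_j$ now lacks an even number $2c_j$ of vertices, where $c_j=\theta_j\nu+O(1)$.
Among any three consecutive integers there is one, say $d$, such that neither $d$ nor $d-c_j$ is divisible by $3$.
So we can choose integers
$$d_{2j-1}=x_j\nu+O(1)\qquad\textrm{and}\qquad d_{2j}=d_{2j-1}-c_j=y_j\nu+O(1),$$
neither of which is divisible by $3$.

Apply Proposition \ref{round}(4) to the preceding round.
The number $x_j$ lies between $y_j+\eta$ and $x_j+\eta$, at distance at least $\eta$ from both.
Hence the edge $g_{2j-1}$ of length $d_{2j-1}$ is regular and belongs to $P_j$.
In the same way, $y_j$ lies between $x_{j+1}+\eta$ (or $0$, if $j=s$) and $y_j+\eta$, at distance at least $\eta$ from both.
Hence the edge $g_{2j}$ of length $d_{2j}$ is regular and belongs to $P_0$.
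Choose $g_0$ as before and perform the round.
Each $P_j$ with $j\geq 1$ receives $2c_j$ vertices, and so has received exactly $m_j$ in all.
The other $m_0$ vertices have gone into $P_0$.
\end{proof}

\section{On the trees with at most $k$ leaves}\label{sec:main}

A \emph{bare path} of a tree is a maximal path whose inner vertices all have degree two.
The bare paths partition the edges, and a tree with at most $k\geq 2$ leaves has at most $2k-3$ of them.

We will cut the tree along a long bare path, chosen so that one side is small.
The other side is labeled by Proposition \ref{share}, which allows only certain numbers of edges.
Corollary \ref{tail} then supplies the small side together with the rest of the path, whatever its length.

\begin{proof}[Proof of Theorem \ref{main}]
For $0<\eps\leq 1/(2k)$, let $R(\eps)$ be the least integer $R$ with $3^{R-4k-1}\geq 36/\eps$, and put
$$\delta(\eps)=\frac{\eps}{100k\cdot 33^k\cdot 3^{R(\eps)}}.$$
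Define $\eps_0=1/(2k)$ and $\eps_{i+1}=\delta(\eps_i)$.

Let $T$ be a tree with at most $k$ leaves and $N$ edges.
One of the $2k$ disjoint intervals $[\eps_{i+1}N,\eps_iN)$, where $0\leq i<2k$, contains the number of edges of no bare path.
Fix such an $i$ and write $\eps=\eps_i$, $R=R(\eps)$ and $\delta=\delta(\eps)$.
These parameters range over a finite set depending only on $k$, so we may suppose $N$ large in terms of them.
Call a bare path \emph{long} if it has at least $\eps N$ edges.
The other bare paths have fewer than $\delta N$ edges. Since $\eps\leq 1/(2k)$, some bare path is long.

Choose a long bare path $P$ as far as possible from a fixed leaf of $T$.
Deleting its edges and inner vertices leaves two trees $T'$ and $T''$, possibly single vertices, one of which, say $T'$,
contains no long bare path of $T$. Root these trees at the ends of $P$.
Let $P_1,\ldots,P_s$ be the long bare paths of $T$ contained in $T''$, so that $0\leq s<2k$,
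and let $m_j$ be the number of inner vertices of $P_j$.
Let $H$ be the rooted tree obtained from $T''$ by replacing each $P_j$ by a single edge $e_j$.

Both $T'$ and $H$ have at most $k$ leaves, and at most $(2k-3)\delta N+1\leq 2k\delta N-2$ vertices.
So Corollary \ref{tail} applies to both of them, for every $\rho\geq\rho_0$, where
$$\rho_0=\left\lceil 4k\cdot 33^k\,\delta N\right\rceil=\left\lceil\frac{\eps N}{25\cdot 3^R}\right\rceil.$$
For large $N$ we have $3^R(\rho_0+1)\leq\eps N/20$.

Let $n$ be the largest integer such that $M=3^Rn+\frac32(3^R-1)$ is at most $(1-\eps/2)N$. For large $N$,
\begin{equation}\label{sizes}
\frac{\eps N}{2}\leq N-M<\frac{\eps N}{2}+3^R\qquad\textrm{and}\qquad 6\rho_0\leq n\leq\frac{\eps N}{36}.
\end{equation}
By Corollary \ref{tail}, the tree $G=H(n+1)$ has a graceful labeling in which the tip has label $\rho_0$.
Let $e_0$ be an edge of its tail, and put $m_0=M-n-(m_1+\cdots+m_s)$.
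Since $P$ is long, $m_1+\cdots+m_s\leq N-\eps N$. So \eqref{sizes} gives
$$m_0\geq\eps N-(N-M)-n\geq\frac{\eps N}{4}.$$
Also $m_j\geq\eps N-1\geq\eps N/4$ for $j\geq 1$.
As $M\leq N$ and $3^{R-2s-1}\geq 36/\eps$, we can apply Proposition \ref{share}, with $\eps/4$ in place of $\eps$.
The graph it produces is $T''(M+1)$.
Thus this tree has a graceful labeling in which the tip has label $\rho$ or $M-\rho$, where
$$\rho_0\leq\rho<3^R(\rho_0+1)\leq\frac{\eps N}{20}.$$

By \eqref{sizes} we have $N-M\geq 6\rho$.
So Corollary \ref{tail} gives a layout of $T'(N-M)$ in which the tip has right depth $\rho$.
By Lemma \ref{glue}, joining the two tips by an edge produces a graceful tree.
This tree consists of $T'$, $T''$ and a path between their roots, and it has $N$ edges. Hence it is $T$.
\end{proof}

\begin{rem}\label{bound}
The threshold is effective. The terms $O(1)$ in the proof of Proposition \ref{share} are bounded by a polynomial in $s$ and $3^R$,
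so there it suffices that $n$ exceed a polynomial in $s$, $3^R$ and $1/\eps$.
In the proof of Theorem \ref{main} we have $3^R\leq 2^{O(k)}/\eps$, and hence $\eps_{i+1}\geq 2^{-O(k)}\eps_i^2$.
So one can take $N(k)=2^{2^{O(k)}}$. In other words, for some absolute constant $c>0$,
every tree with $N$ edges and at most $c\log\log N$ leaves is graceful.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AAGH} A. Adamaszek, P. Allen, C. Grosu, J. Hladk\'y,
\emph{Almost all trees are almost graceful}, Random Structures Algorithms \textbf{56} (2020), 948--987.

\bibitem{BLW} P. Bahls, S. Lake, A. Wertheim,
\emph{Gracefulness of families of spiders}, Involve \textbf{3} (2010), 241--247.

\bibitem{BF} M. Burzio, G. Ferrarese,
\emph{The subdivision graph of a graceful tree is a graceful tree}, Discrete Math. \textbf{181} (1998), 275--281.

\bibitem{Cattell} R. Cattell,
\emph{Graceful labellings of paths}, Discrete Math. \textbf{307} (2007), 3161--3176.

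\bibitem{DN} B. Dumitru, M. Nacu,
\emph{Alternating extremes in graceful labelings of full binary trees and spider trees}, arXiv:2607.12597.

\bibitem{Fang} W. Fang,
\emph{A computational approach to the graceful tree conjecture}, arXiv:1003.3045.

\bibitem{Gallian} J.A. Gallian,
\emph{A dynamic survey of graph labeling}, Electron. J. Combin., Dynamic Survey DS6.

\bibitem{HR} P. Horak, A. Rosa,
\emph{On a problem of Marco Buratti}, Electron. J. Combin. \textbf{16} (2009), \#R20.

\bibitem{HH} P. Hrn\v{c}iar, A. Haviar,
\emph{All trees of diameter five are graceful}, Discrete Math. \textbf{233} (2001), 133--150.

\bibitem{HKR} C. Huang, A. Kotzig, A. Rosa,
\emph{Further results on tree labellings}, Utilitas Math. \textbf{21C} (1982), 31--48.

\bibitem{Kotzig} A. Kotzig,
\emph{On certain vertex-valuations of finite graphs}, Utilitas Math. \textbf{4} (1973), 261--290.

\bibitem{LPW} S. Letzter, A. Pokrovskiy, E. Williams,
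\emph{On the gracesize of trees}, arXiv:2511.11331.

\bibitem{MPS} R. Montgomery, A. Pokrovskiy, B. Sudakov,
\emph{A proof of Ringel's conjecture}, Geom. Funct. Anal. \textbf{31} (2021), 663--720.

\bibitem{Niu} T. Niu,
\emph{Graceful labelings of spiders with three-edge legs and pendant leaves at the center}, arXiv:2605.02303.

\bibitem{OPPS} M.A. Ollis, A. Pasotti, M.A. Pellegrini, J.R. Schmitt,
\emph{New methods to attack the Buratti-Horak-Rosa conjecture}, Discrete Math. \textbf{344} (2021), 112486.

\bibitem{PIW} A. Panpa, S. Imnang, T. Wasuanankul,
\emph{Graceful labeling of spider graphs with at most five legs}, J. Appl. Math. (2025).

\bibitem{Rosa} A. Rosa,
\emph{On certain valuations of the vertices of a graph}, in: Theory of Graphs (Rome, 1966),
Gordon and Breach, New York, 1967, 349--355.

\bibitem{SZ} S. Shan, Y. Zhong,
\emph{Graceful labeling of two families of spiders}, arXiv:2605.14295.

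\bibitem{StZ} R.G. Stanton, C.R. Zarnke,
\emph{Labelling of balanced trees}, in: Proc. Fourth Southeastern Conference on Combinatorics,
Graph Theory and Computing, 1973, 479--495.

\end{thebibliography}

\end{document}
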